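\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the limit theorem for maximal deviations\\
in the Banach space of continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tests for a relevant difference between the means of two functional time series rest on a theorem of Dette, Kokot and Aue, which identifies the limit law of the sup-norm distance between the sample means. This paper gives a short and self-contained proof of that theorem under its original assumptions. The proof includes the underlying central limit theorem for $\varphi$-mixing continuous functions. Asymptotic normality comes from two telescoping sums, tightness from the second moment of a derivative, and the passage to the extremal set from one deterministic inequality. Big and small blocks, the Lindeberg condition, chaining and the functional delta method are not needed. The same tools give the invariance principle and the corresponding limit theorem for change-points, with one assumption fewer.
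\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:intro}
%%%%%%%%%%%%%%%%%%%%%%%%

This paper is concerned with the limit theory behind sup-norm inference for functional time series. Given two samples of continuous curves with mean functions $\mu_1$ and $\mu_2$, Dette et al.\ \cite{DKA} proposed to test
\begin{equation}\label{relevant}
H_0\colon \|\mu_1-\mu_2\|\le\Delta
\qquad\mbox{against}\qquad
H_1\colon \|\mu_1-\mu_2\|>\Delta ,
\end{equation}
where $\|\cdot\|$ is the sup-norm and $\Delta\ge 0$ is the largest difference regarded as irrelevant. Their main theorem (Theorem 3.1 in \cite{DKA}, and Theorem \ref{thm:main} below) states that the empirical distance, centered and scaled, converges to the maximum of a Gaussian process over the extremal points of $\mu_1-\mu_2$, taken with the appropriate signs. Throughout, the assumptions and theorem numbers quoted from \cite{DKA} are those of the 2017 preprint.

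The original proof has three parts. Finite-dimensional convergence is obtained from Bernstein's big and small blocks, a comparison with independent blocks and the Lindeberg--Feller theorem. Tightness is obtained from a chaining inequality. The supremum is then localized to shrinking neighborhoods of the extremal set, following Raghavachari \cite{Rag}. The shortest route known to the author is that of C\'arcamo et al.\ \cite{CCR}, who replace the third part by the Hadamard directional differentiability of the norm and the delta method of Shapiro \cite{Sha} and D\"umbgen \cite{Due}. This route takes the functional central limit theorem as an input, and so leaves the first two parts, which are the bulk of the work, in place. Recent contributions keep this division. Bastian \cite{Bas} assumes the invariance principle, while Heinrichs and Rodr\'iguez \cite{HR} prove one for locally stationary series by means of big and small blocks and an entropy condition.

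Here each of the three parts is reduced to a few lines. The main step is Lemma \ref{lem:factor}. It shows that the characteristic functions $\psi_k$ of the partial sums of a scalar projection of the data satisfy
\begin{equation}\label{almostmult}
|\psi_{k+p}(u)-\psi_k(u)\psi_p(u)|\le \kappa u^2 ,
\end{equation}
with a constant $\kappa$ that depends on neither $k$ nor $p$, although no gap separates the two blocks. The textbook proof of the central limit theorem for independent, identically distributed variables can therefore be applied to adjacent blocks of fixed length $p$, at a cost of order $1/p$. Next, the derivative of a partial sum is again a partial sum of mixing variables, so that its second moment is under control. Tightness then follows from the Arzel\`a--Ascoli theorem. Finally, Lemma \ref{lem:sup} bounds the error made by passing to the extremal set, for every function and every sample size. Nothing is quoted beyond basic real analysis and the basic facts on weak convergence found in Billingsley \cite{Bil}: the theorems of L\'evy, Cram\'er--Wold, Prokhorov and Slutsky, and the portmanteau and continuous mapping theorems.

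Several of these ideas have a history. The scalar central limit theorem for $\varphi$-mixing sequences and the covariance inequality in Lemma \ref{lem:cov} are due to Ibragimov \cite{Ibr}. The use of blocks of fixed length together with an approximate factorization of characteristic functions is borrowed from Newman \cite{New}, who derived the factorization from positive association. Telescoping of test functions appears in Rio's \cite{Rio} version of the Lindeberg method. The author knows of no earlier source for the two-sided telescoping in Lemma \ref{lem:factor}, although in view of its brevity there may be one. Bernstein's blocks are also avoided by Gordin \cite{Gor}, who relies on the martingale central limit theorem, and by Bolthausen \cite{Bol}, who relies on Stein's method; neither tool is required here. Controlling the sup-norm by a Sobolev norm is classical; see Nie et al.\ \cite{NLR} for a recent use in functional data analysis. Lemma \ref{lem:sup} is a quantitative form of the localization argument in Danskin \cite{Dan}, Raghavachari \cite{Rag} and C\'arcamo et al.\ \cite{CCR}. The contribution of this paper is thus the proof and not the limit theorems themselves.

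The paper is organized as follows. Section \ref{sec:banach} contains the assumptions and the central limit theorem, and Section \ref{sec:two} the main theorem. Section \ref{sec:cp} treats the change-point problem, which is not needed for the main theorem. The complete proof of the main theorem occupies Sections \ref{proof:sup}--\ref{proof:two}, and the change-point results are proved in Section \ref{proof:cp}. The bootstrap procedures of \cite{DKA} are not discussed.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{$C([0,1])$-valued random variables}
\label{sec:banach}
%%%%%%%%%%%%%%%%%%%%%%%%

For a continuous function $f$ on a compact metric space, write $\|f\|=\sup_t|f(t)|$ and let $\omega(f,\delta)$ be the supremum of $|f(s)-f(t)|$ over all $s,t$ at distance at most $\delta$. Weak convergence of random functions is denoted by $\rightsquigarrow$, and that of real random variables by $\Rightarrow$. Dependence between $\sigma$-fields is measured by
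\[
\phi(\mathcal F,\mathcal G)=\sup\big\{|\mP(G\,|\,F)-\mP(G)|\colon F\in\mathcal F,\ G\in\mathcal G,\ \mP(F)>0\big\},
\]
and the mixing coefficients of a sequence $(X_j\colon j\in\mathbb N)$ are
\[
\varphi(h)=\sup_{k\in\mathbb N}\phi\big(\sigma(X_j\colon j\le k),\,\sigma(X_j\colon j\ge k+h)\big).
\]
The following are conditions (A1)--(A4) of \cite{DKA} for a sequence in $C([0,1])$.

\begin{assumption}\label{as:ts}
\mbox{}
\begin{enumerate}\itemsep0ex
\item[(A1)] $\mE[\|X_j\|^{2+\nu}]\le K$ for all $j$ and some constants $\nu>0$ and $K<\infty$.
\item[(A2)] The centered sequence $\eps_j=X_j-\mE[X_j]$ is strictly stationary. Its autocovariances are denoted by $\gamma(j-j',t,t')=\mE[\eps_j(t)\eps_{j'}(t')]$.
\item[(A3)] Almost surely, $|X_j(t)-X_j(t')|\le M|t-t'|$ for all $j,t,t'$, where $\mE[M^2]<\infty$.
\item[(A4)] $\varphi(h)\le a^h$ for all $h\in\mathbb N$ and some $a<1$.
\end{enumerate}
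\end{assumption}

\begin{theorem}\label{thm:clt}
Under Assumption \ref{as:ts}, the partial sums $S_n=\eps_1+\dots+\eps_n$ satisfy $S_n/\sqrt n\rightsquigarrow Z$ in $C([0,1])$, where $Z$ is a centered Gaussian process with covariance function
\begin{equation}\label{lrv}
C(t,t')=\sum_{h=-\infty}^{\infty}\gamma(h,t,t').
\end{equation}
\end{theorem}

\begin{rem}\label{rem:metric}
In \cite{DKA}, condition (A3) is written with a metric $\rho$, which is taken to be $\rho(t,t')=|t-t'|$ in the proofs. The same choice is made here, and it is used only to obtain tightness. An arbitrary metric cannot be allowed, as an example of a classical type shows (compare Strassen and Dudley \cite{SD}). Let $e_k$ be tent functions of height one with disjoint supports, let $w_k=1/\log\log(k+2)$, and let the $X_j$ be independent copies of $\sum_k\pm w_ke_k$ with independent fair signs. Then (A1)--(A4) hold with $M=1$ for the metric $\rho(t,t')=|t-t'|+\sum_kw_k|e_k(t)-e_k(t')|$, which induces the usual topology. With probability $1-(1-2^{-n})^{4^n}\to1$, there is a $k\le4^n$ whose sign is positive in each of $X_1,\dots,X_n$. On this event $\|S_n\|/\sqrt n\ge\sqrt n\,w_{4^n}\to\infty$.
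\end{rem}

%%%%%%%%%%%%%%%%%%%%%%%%
\section{The two-sample problem}
\label{sec:two}
%%%%%%%%%%%%%%%%%%%%%%%%

Let $(X_j\colon j\in\mathbb N)$ and $(Y_j\colon j\in\mathbb N)$ be independent time series in $C([0,1])$ with mean functions $\mu_1$ and $\mu_2$, and denote their long-run covariance functions \eqref{lrv} by $C_1$ and $C_2$. The distance in \eqref{relevant} and its estimator are
\[
d_\infty=\|\mu_1-\mu_2\|
\qquad\mbox{and}\qquad
\hat d_\infty=\Big\|\frac1m\sum_{j=1}^mX_j-\frac1n\sum_{j=1}^nY_j\Big\| .
\]
The extremal sets are
\begin{equation}\label{extremal}
\cE^\pm=\{t\in[0,1]\colon \mu_1(t)-\mu_2(t)=\pm d_\infty\}.
\end{equation}
Both equal $[0,1]$ if $d_\infty=0$. Otherwise one of them may be empty, and a supremum over the empty set is read as $-\infty$. The main theorem can now be stated.

\begin{theorem}[Dette et al.\ \cite{DKA}, Theorem 3.1]\label{thm:main}
Suppose that both series satisfy Assumption \ref{as:ts} and that $m,n\to\infty$ with $m/(m+n)\to\lambda\in(0,1)$. Then
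\[
\sqrt{m+n}\,(\hat d_\infty-d_\infty)\ \Rightarrow\
\max\Big\{\sup_{t\in\cE^+}Z(t),\ \sup_{t\in\cE^-}-Z(t)\Big\},
\]
where $Z$ is a centered Gaussian random variable in $C([0,1])$ with covariance function $C_1/\lambda+C_2/(1-\lambda)$.
\end{theorem}

No condition is placed on the extremal sets, and $Z$ may be degenerate. The proof also works under weaker moment and mixing conditions; see Remark \ref{rem:weaker}.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Change-point analysis}
\label{sec:cp}
%%%%%%%%%%%%%%%%%%%%%%%%

Consider now a triangular array $(X_{n,j}\colon n\in\mathbb N,\ j=1,\dots,n)$ in $C([0,1])$. It is said to satisfy Assumption \ref{as:ts} if every row does so with the same $K$, $\nu$, $\gamma$, $M$ and $a$. Put $\eps_{n,j}=X_{n,j}-\mE[X_{n,j}]$ and $S_{n,k}=\eps_{n,1}+\dots+\eps_{n,k}$, and define the random element $\hat{\mathbb V}_n$ of $C([0,1]^2)$ by $\hat{\mathbb V}_n(k/n,t)=S_{n,k}(t)/\sqrt n$ for $k=0,\dots,n$ and linear interpolation in the first argument.

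\begin{theorem}\label{thm:wip}
If the array satisfies Assumption \ref{as:ts}, then $\hat{\mathbb V}_n\rightsquigarrow\mathbb V$ in $C([0,1]^2)$, where $\mathbb V$ is centered Gaussian with $\Cov(\mathbb V(s,t),\mathbb V(s',t'))=(s\wedge s')C(t,t')$.
\end{theorem}

Suppose further that, for some $s^*\in(0,1)$, the mean of $X_{n,j}$ is $\mu_1$ for $j\le\lfloor ns^*\rfloor$ and $\mu_2$ afterwards. Let $d_\infty$ and $\cE^\pm$ be as in Section \ref{sec:two}. The CUSUM process is given by
\[
\hat{\mathbb U}_n\Big(\frac kn,t\Big)=\frac1n\Big(\sum_{j=1}^kX_{n,j}(t)-\frac kn\sum_{j=1}^nX_{n,j}(t)\Big),
\qquad k=0,\dots,n,
\]
again with linear interpolation.

\begin{theorem}\label{thm:cp}
If the array satisfies Assumption \ref{as:ts} and $d_\infty>0$, then
\[
\sqrt n\,\big(\|\hat{\mathbb U}_n\|-s^*(1-s^*)d_\infty\big)\ \Rightarrow\
\max\Big\{\sup_{t\in\cE^+}\mathbb W(s^*,t),\ \sup_{t\in\cE^-}-\mathbb W(s^*,t)\Big\},
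\]
where $\mathbb W(s,t)=\mathbb V(s,t)-s\mathbb V(1,t)$.
\end{theorem}

These are Theorems 2.2 and 4.1 of \cite{DKA}. There they are derived from an invariance principle of Samur under an additional condition (A5) on short partial sums, which turns out to be superfluous.

%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}
\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%

\subsection{Suprema of non-centered processes}
\label{proof:sup}

Let $T$ be a compact metric space and $\mu\in C(T)$. Define $\cE^\pm(\mu)=\{t\colon\mu(t)=\pm\|\mu\|\}$ and
\[
\Phi(f)=\max\Big\{\sup_{t\in\cE^+(\mu)}f(t),\ \sup_{t\in\cE^-(\mu)}-f(t)\Big\},\qquad f\in C(T).
\]
The two sets are not both empty, so $|\Phi(f)|\le\|f\|$ and $|\Phi(f)-\Phi(f')|\le\|f-f'\|$.

\begin{lemma}\label{lem:sup}
For every $\delta>0$ there is a $c>0$ such that, for all $f\in C(T)$ and $r>0$,
\[
0\le\|r\mu+f\|-r\|\mu\|-\Phi(f)\le\omega(f,\delta)+\frac{\|f\|^2}{cr}.
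\]
\end{lemma}

\begin{proof}[\bf Proof]
For $t\in T$ and a sign $\sigma$, let $g(t,\sigma)=\|\mu\|-\sigma\mu(t)$. This function is nonnegative and vanishes exactly when $t\in\cE^\sigma(\mu)$. Moreover,
\[
\|r\mu+f\|-r\|\mu\|=\max_{t,\sigma}\{\sigma f(t)-rg(t,\sigma)\}.
\]
Restricting the maximum to the zeros of $g$ gives the lower bound. If $t$ is at distance less than $\delta$ from a point of $\cE^\sigma(\mu)$, the term in braces is at most $\Phi(f)+\omega(f,\delta)$. The remaining pairs $(t,\sigma)$ form a compact set without zeros of $g$, so $g\ge c$ on this set for some $c>0$. For these pairs the term in braces is at most
\[
\|f\|-cr\le\Phi(f)+2\|f\|-cr\le\Phi(f)+\|f\|^2/(cr). \qedhere
\]
\end{proof}

\begin{cor}\label{cor:sup}
If $Z_n\rightsquigarrow Z$ in $C(T)$ and $r_n\to\infty$, then $\|r_n\mu+Z_n\|-r_n\|\mu\|\Rightarrow\Phi(Z)$.
\end{cor}

\begin{proof}[\bf Proof]
By Lemma \ref{lem:sup}, the difference $R_n$ between the left-hand side and $\Phi(Z_n)$ satisfies
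\[
0\le R_n\le\omega(Z_n,\delta)+\|Z_n\|^2/(cr_n)\Rightarrow\omega(Z,\delta).
\]
Hence $\limsup_n\mP(R_n\ge\eta)\le\mP(\omega(Z,\delta)\ge\eta)$ for $\eta>0$, and this bound vanishes as $\delta\to0$. Since $\Phi(Z_n)\Rightarrow\Phi(Z)$, the claim follows.
\end{proof}

The same proof applies to nets, which gives Theorem 6.1 of \cite{DKA}.

\subsection{Proof of the result in Section \ref{sec:banach}}
\label{proof:clt}

For complex random variables write $\Cov(U,V)=\mE[UV]-\mE[U]\mE[V]$ and $\|U\|_2^2=\mE[|U|^2]$. The first lemma is Ibragimov's \cite{Ibr} inequality, with its usual proof.

\begin{lemma}\label{lem:cov}
If $U$ is $\mathcal F$-measurable, $V$ is $\mathcal G$-measurable and both are square integrable, then $|\Cov(U,V)|\le2\phi(\mathcal F,\mathcal G)^{1/2}\|U\|_2\|V\|_2$.
\end{lemma}

\begin{proof}[\bf Proof]
By density it may be assumed that $U=\sum_ju_j\mathbf 1_{F_j}$ and $V=\sum_lv_l\mathbf 1_{G_l}$ for finite partitions in $\mathcal F$ and $\mathcal G$. The numbers $p_{jl}=|\mP(F_j\cap G_l)-\mP(F_j)\mP(G_l)|$ satisfy $\sum_lp_{jl}\le2\phi(\mathcal F,\mathcal G)\mP(F_j)$ and $\sum_jp_{jl}\le2\mP(G_l)$. Now apply the Cauchy--Schwarz inequality to $|\Cov(U,V)|\le\sum_{j,l}|u_j||v_l|p_{jl}$.
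\end{proof}

\begin{lemma}\label{lem:factor}
Assume (A4), and let $\xi_j$ be real, $\sigma(X_j)$-measurable random variables with $\mE[\xi_j^2]\le v$. Then, for all $0\le k\le N$ and $u\in\mathbb R$,
\[
\big|\Cov\big(e^{iu(\xi_1+\dots+\xi_k)},\,e^{iu(\xi_{k+1}+\dots+\xi_N)}\big)\big|
\le 2vu^2\sum_{h=1}^\infty h\,a^{h/2}.
\]
\end{lemma}

\begin{proof}[\bf Proof]
Telescope the first exponential from the left and the second from the right. They become $1+\sum_{j\le k}A_j$ and $1+\sum_{l>k}B_l$, where
\[
A_j=e^{iu(\xi_1+\dots+\xi_{j-1})}\big(e^{iu\xi_j}-1\big),
\qquad
B_l=\big(e^{iu\xi_l}-1\big)e^{iu(\xi_{l+1}+\dots+\xi_N)} .
\]
Here $A_j$ depends only on the observations up to time $j$, and $B_l$ only on those from time $l$ on. Also $|A_j|\le|u\xi_j|$ and $|B_l|\le|u\xi_l|$. Lemma \ref{lem:cov} therefore gives $|\Cov(A_j,B_l)|\le2vu^2a^{(l-j)/2}$. It remains to sum over $j\le k<l$, noting that at most $h$ of these pairs have $l-j=h$.
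\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:clt}]
Let $\ell(f)=\sum_jc_jf(t_j)$ be a finite linear combination of point evaluations and $\xi_j=\ell(\eps_j)$. By stationarity,
\[
\sigma_n^2:=\frac1n\mE[\ell(S_n)^2]=\sum_{|h|<n}\Big(1-\frac{|h|}n\Big)\mE[\xi_1\xi_{1+|h|}],
\]
and $|\mE[\xi_1\xi_{1+h}]|\le2a^{h/2}\mE[\xi_1^2]$ by Lemma \ref{lem:cov}. Consequently,
\begin{equation}\label{variance}
\sigma_n^2\le\frac{4\,\mE[\xi_1^2]}{1-\sqrt a}
\qquad\mbox{and}\qquad
\sigma_n^2\to\sigma^2:=\sum_{j,l}c_jc_lC(t_j,t_l).
\end{equation}

\medskip\noindent
{\it Step 1: Finite-dimensional distributions.}
Let $\psi_k(u)=\mE[e^{iu\ell(S_k)}]$. Lemma \ref{lem:factor} and stationarity give \eqref{almostmult}, with $\kappa$ independent of $k$, $p$ and $u$. Fix $p$ and write $n=kp+q$ with $0\le q<p$. Splitting off $k$ blocks of length $p$, one at a time, and using $|\psi_p|\le1$ yields
\[
|\psi_n(u)-\psi_q(u)\psi_p(u)^k|\le\kappa ku^2 .
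\]
Take $u=x/\sqrt n$ and let $n\to\infty$. The right-hand side is at most $\kappa x^2/p$. On the left-hand side $\psi_q(u)\to1$ and, by Taylor's formula,
\begin{equation}\label{taylor}
\psi_p(u)^k=\Big(1-\frac{p\,\sigma_p^2x^2}{2n}+o\Big(\frac1n\Big)\Big)^k\to e^{-\sigma_p^2x^2/2}.
\end{equation}
Thus $\limsup_n|\psi_n(x/\sqrt n)-e^{-\sigma_p^2x^2/2}|\le\kappa x^2/p$. Letting $p\to\infty$ shows that $\ell(S_n)/\sqrt n\Rightarrow\mathcal N(0,\sigma^2)$ for every $\ell$.

\medskip\noindent
{\it Step 2: Tightness.}
For a Lipschitz function $f$, put $\|f\|_H=|f(0)|+(\int_0^1f'(t)^2\,dt)^{1/2}$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{sobolev}
\|f\|\le\|f\|_H
\qquad\mbox{and}\qquad
\omega(f,\delta)\le\sqrt\delta\,\|f\|_H ,
\end{equation}
so that $\|\cdot\|_H$-bounded sets are relatively compact in $C([0,1])$ by the Arzel\`a--Ascoli theorem. Apply the bound in \eqref{variance} to $\ell(f)=f(0)$ and to $\ell(f)=(f(t+\eta)-f(t))/\eta$. In the second case $|\xi_1|\le M+\mE[M]$ by (A3), whatever $t$ and $\eta$ are. Almost surely $S_n$ is Lipschitz, so its difference quotients converge to $S_n'(t)$ for almost every $t$ as $\eta\to0$. By Fubini's theorem and Fatou's lemma, there is hence a constant $\kappa'$ such that
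\begin{equation}\label{energy}
\mE[\|S_n\|_H^2]\le\kappa'n\qquad\mbox{for all }n .
\end{equation}
Markov's inequality shows that $(S_n/\sqrt n)$ is tight. By Prokhorov's theorem and Step 1, the sequence converges weakly in $C([0,1])$ to a centered Gaussian limit with covariance function $C$.
\end{proof}

\subsection{Proof of the result in Section \ref{sec:two}}
\label{proof:two}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Put $r=\sqrt{m+n}$ and $\mu=\mu_1-\mu_2$. Theorem \ref{thm:clt} and the independence of the samples give
\[
Z_{m,n}=\frac rm\sum_{j=1}^m(X_j-\mu_1)-\frac rn\sum_{j=1}^n(Y_j-\mu_2)
\ \rightsquigarrow\ Z=\frac{Z_1}{\sqrt\lambda}-\frac{Z_2}{\sqrt{1-\lambda}},
\]
where $Z_1$ and $Z_2$ are independent centered Gaussian processes with covariance functions $C_1$ and $C_2$. Since $r(\hat d_\infty-d_\infty)=\|r\mu+Z_{m,n}\|-r\|\mu\|$, Corollary \ref{cor:sup} completes the proof.
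\end{proof}

\begin{rem}\label{rem:weaker}
Of (A1) and (A3), the proof uses only that $\|\eps_1\|$ and the Lipschitz constant of $\eps_1$ are square integrable. Condition (A4) can be relaxed to $\sum_h\varphi(h)^{1/2}<\infty$. Indeed, \eqref{variance} persists with another constant. If the second block in Lemma \ref{lem:factor} has length $p$, then at most $\min(h,p)$ pairs have $l-j=h$. The error $\kappa x^2/p$ in Step 1 is therefore replaced by $2\mE[\xi_1^2]x^2\sum_h\min(h/p,1)\varphi(h)^{1/2}$, which still vanishes as $p\to\infty$.
\end{rem}

\subsection{Proofs of the results in Section \ref{sec:cp}}
\label{proof:cp}

\begin{proof}[\bf Proof of Theorem \ref{thm:wip}]
The inequalities of Section \ref{proof:clt} hold in every row with the same constants, and $\sigma_p^2$ does not depend on the row. The Taylor expansion in \eqref{taylor} is uniform over the rows as well: taking $\nu\le1$ without loss of generality, the remainder is at most $|u|^{2+\nu}\mE[|\ell(S_{n,p})|^{2+\nu}]$, and (A1) bounds this moment for fixed $p$. The proof of Theorem \ref{thm:clt} thus gives
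\begin{equation}\label{arrayclt}
\mE[\|S_{n,k}\|_H^2]\le\kappa'k
\qquad\mbox{and}\qquad
S_{n,N}/\sqrt N\rightsquigarrow Z\quad\mbox{whenever }n\ge N\to\infty .
\end{equation}
In particular, $\mE[\|Z\|^2]\le\kappa'$ by Fatou's lemma.

\medskip\noindent
{\it Step 1: Finite-dimensional distributions.}
Let $0=s_0<\dots<s_q\le1$ and $k_b=\lfloor ns_b\rfloor$, and let $\ell_1,\dots,\ell_q$ be linear combinations of point evaluations. Apply Lemma \ref{lem:factor} $q-1$ times, with $u=1/\sqrt n$ and $\xi_j=\ell_b(\eps_{n,j})$ for $k_{b-1}<j\le k_b$. It follows that the joint characteristic function of the increments $(S_{n,k_b}-S_{n,k_{b-1}})/\sqrt n$ factorizes up to an error $O(1/n)$. By \eqref{arrayclt} and stationarity, the $b$th increment converges to $\sqrt{s_b-s_{b-1}}\,Z$. Interpolation changes each value by $O_\mP(n^{-1/2})$, so the finite-dimensional distributions of $\hat{\mathbb V}_n$ converge to those of $\mathbb V$.

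\medskip\noindent
{\it Step 2: A maximal inequality.}
This step is Ottaviani's argument. Let $|\cdot|_*$ be either $\|\cdot\|$ or $\|\cdot\|_H$, let $N\le n$, and suppose that $\kappa'N/x^2\le(1-a)/2$. Denote by $F_k$ the event that $k$ is the first index with $|S_{n,k}|_*>2x$, and let $G_k=\{|S_{n,N}-S_{n,k}|_*\le x\}$. Stationarity and \eqref{arrayclt} give $\mP(G_k)\ge1-(1-a)/2$. Since $\varphi(1)\le a$, it follows that $\mP(F_k\cap G_k)\ge\mP(F_k)(1-a)/2$. The events $F_k\cap G_k$, $k\le N$, are disjoint and imply $|S_{n,N}|_*>x$. Hence
\begin{equation}\label{ottaviani}
\mP\Big(\max_{k\le N}|S_{n,k}|_*>2x\Big)\le\frac2{1-a}\,\mP\big(|S_{n,N}|_*>x\big).
\end{equation}

\medskip\noindent
{\it Step 3: Tightness.}
With $N=n$ and the norm $\|\cdot\|_H$, \eqref{arrayclt} and \eqref{ottaviani} show that $\sup_s\|\hat{\mathbb V}_n(s,\cdot)\|_H=O_\mP(1)$. By \eqref{sobolev}, this gives asymptotic equicontinuity in $t$, uniformly in $s$. For the variable $s$, fix $\eta>0$ and cut the row into at most $\lceil1/\delta\rceil$ blocks of length $N=\lceil n\delta\rceil$, the last one possibly shorter. If all partial sums started at the beginning of a block and ending within it have sup-norm at most $2\eta\sqrt n$, then $\|\hat{\mathbb V}_n(s,\cdot)-\hat{\mathbb V}_n(s',\cdot)\|\le6\eta$ for $|s-s'|\le\delta$. For small $\delta$, stationarity, \eqref{ottaviani} and \eqref{arrayclt} therefore yield
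\[
\limsup_{n\to\infty}\mP\Big(\sup_{|s-s'|\le\delta}\|\hat{\mathbb V}_n(s,\cdot)-\hat{\mathbb V}_n(s',\cdot)\|>6\eta\Big)
\le\frac{2\lceil1/\delta\rceil}{1-a}\,\mP\Big(\|Z\|\ge\frac\eta{\sqrt\delta}\Big).
\]
The right-hand side vanishes as $\delta\to0$ because $\mE[\|Z\|^2]<\infty$. As $\hat{\mathbb V}_n(0,\cdot)=0$, the sequence is tight.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:cp}]
Define $\mu(s,t)=(s\wedge s^*-ss^*)(\mu_1(t)-\mu_2(t))$. The mean of $\hat{\mathbb U}_n$ is given by the same formula with $\lfloor ns^*\rfloor/n$ in place of $s^*$, and so differs from $\mu$ by at most $d_\infty/n$. By Theorem \ref{thm:wip},
\[
\sqrt n\,\big(\hat{\mathbb U}_n(s,t)-\mu(s,t)\big)
=\hat{\mathbb V}_n(s,t)-s\hat{\mathbb V}_n(1,t)+O(n^{-1/2})\rightsquigarrow\mathbb W(s,t)
\]
in $C([0,1]^2)$. The nonnegative function $s\mapsto s\wedge s^*-ss^*$ has its unique maximum at $s^*$. Since $d_\infty>0$, it follows that $\|\mu\|=s^*(1-s^*)d_\infty$ and $\cE^\pm(\mu)=\{s^*\}\times\cE^\pm$. The claim is now Corollary \ref{cor:sup} with $T=[0,1]^2$ and $r_n=\sqrt n$.
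\end{proof}

\end{document}
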